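\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{W_{\mathrm{blue}}}
\newcommand{\Wr}{W_{\mathrm{red}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}{Setting}

\title{Partitions into monochromatic powers of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$th power of a path or cycle is obtained by joining every two of its vertices that are at distance at most $k$. Grinshpun and S\'ark\"ozy conjectured that every $2$-edge-coloured complete graph can be covered by $O(k)$ disjoint monochromatic $k$th powers of cycles. A bounded number of exceptional vertices has to be allowed, and with this proviso S\'ark\"ozy proved the bound $200k^2\log k$.

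We prove the conjecture in this form: $2k+2$ powers of cycles cover all but $c(k)$ vertices, whereas for $k\ge2$ one cannot always cover almost all vertices with $2k$. For squares we find the exact answer. Every large $2$-edge-coloured complete graph can be partitioned into five monochromatic squares of paths, and, in contrast to the infinite case, four are not enough.
\end{abstract}

\maketitle

\section{Introduction}

The $k$th power of a path or cycle is the graph in which two of its vertices are adjacent when their distance along it is at most $k$. Given a colouring of the edges of $K_n$ with red and blue, we ask how many vertex-disjoint monochromatic $k$th powers of paths or cycles are needed to cover the vertices.

For $k=1$ the answer is two. For paths this was observed by Gerencs\'er and Gy\'arf\'as~\cite{GG}. For cycles it was conjectured by Lehel, proved for large $n$ by \L uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and proved for all $n$ by Bessy and Thomass\'e~\cite{BT}. For general $k$, Grinshpun and S\'ark\"ozy~\cite{GS} showed that $2^{O(k\log k)}$ powers of cycles suffice, and they conjectured that $O(k)$ do; see Gy\'arf\'as's survey~\cite[Section~2.1]{Gya}.

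This conjecture can only hold if some vertices may be left uncovered. Indeed, for $k\ge3$ Erd\H{o}s~\cite{Erd} gave a colouring on a set $S$ of $\lfloor 2^{k/2}\rfloor$ vertices with no monochromatic $K_k$. If we join $S$ in blue to a red clique of any size, then every monochromatic $k$th power of a path has fewer than $k$ vertices in $S$. One therefore permits an exceptional set whose size depends only on $k$. S\'ark\"ozy~\cite{Sar17} proved that $200k^2\log k$ powers of cycles are then enough, which to our knowledge is the best bound so far. We prove a linear bound, and show that it is within one of the truth.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there exist $c(k)$ and $\beta(k)>0$ such that the following holds. Every $2$-edge-coloured complete graph contains at most $2k+2$ disjoint monochromatic $k$th powers of cycles which together cover all but at most $c(k)$ vertices. For infinitely many $n$ there is a $2$-edge-colouring of $K_n$ in which any $2k$ disjoint monochromatic $k$th powers of paths or cycles miss at least $\beta(k)n$ vertices.
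\end{theorem}

The lower bound starts from a colouring which Allen, Brightwell and Skokan~\cite{ABS} introduced for a Ramsey problem; we change only the sizes of the parts. Take sets $A_1,A_2,A_3,A_4$ of size $4N$, with indices modulo $4$, and a set $Z$ of size $N$. Make $A_1$ and $A_3$ red cliques, and $A_2$ and $A_4$ blue cliques. Give the edges from $A_i$ to $A_{i+1}$ the colour of $A_i$, and the edges from $A_i$ to $A_{i+2}\cup Z$ the other colour. Colour the edges inside $Z$ in any way. We will see that four monochromatic squares of paths miss at least $N-8$ of these $17N$ vertices.

For $k\ge3$ we do not decide between $2k+1$ and $2k+2$. For $k=2$ we do, and for paths we can also dispense with the exceptional set.

\begin{theorem}\label{thm:square}
There exist $n_0$ and $c$ such that for all $n\ge n_0$ the vertex set of every $2$-edge-coloured $K_n$ can be partitioned into at most five monochromatic squares of paths, and all but at most $c$ vertices can be covered by at most five disjoint monochromatic squares of cycles. Both statements are false with four in place of five.
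\end{theorem}

Elekes, D.~Soukup, L.~Soukup and Szentmikl\'ossy~\cite{ESSS} proved that for the countably infinite complete graph the right number of squares of paths is four, and they raised the partition problem for powers of paths in finite complete graphs. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} showed that a bounded number suffices for every power and every number of colours, and the case of squares was studied by S\'ark\"ozy~\cite{Sar22}. Theorem~\ref{thm:square} shows that the finite and infinite answers differ.

\medskip

Our method is the one by which Allen, Mergoni Cecchelli, Roberts and Skokan~\cite{AMRS}, building on~\cite{Allen,ABS}, found the Ramsey numbers of squares of paths. We split the reduced graph of a regular partition into large monochromatic cliques, and sort these into classes according to how they are connected. Nearly all edges between two red classes are then blue, and vice versa. As in~\cite{AMRS}, the sharp result for squares depends on the edges between classes of different colours. We control these by counting in a random transversal.

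To get from almost all vertices to all but a constant number, we use absorption, which goes back in this context to Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP}. An uncovered vertex with many red neighbours in a red class can be inserted into the cycle of that class. The vertices which cannot be inserted anywhere are almost completely blue to the red classes, so with the help of $a$ red classes we can turn a blue $(k-a)$th power of a cycle on these vertices into a blue $k$th power. Thus each cycle spent on a class lowers by one the power needed in the other colour, and induction gives a linear bound. Reductions of a similar kind appear in~\cite{ESSS,GS}.

\section{Notation, main lemmas and organisation}\label{sec:note}

A \emph{$k$-path} is a sequence of distinct vertices in which any two at distance at most $k$ are adjacent, and a \emph{$k$-cycle} is a cyclic sequence with the same property. We allow any length, and for $k=0$ there is no condition on the edges. For disjoint sets $A$ and $B$ we write $(A,B)$ for the set of pairs with one vertex in each. We can already prove the lower bounds.

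\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:square}, lower bounds]
Every $k$-cycle can be read as a $k$-path, so we only consider paths. We begin with the colouring described in the introduction. Say that a monochromatic triangle has \emph{type $i$} if it meets $A_i$ and has the colour of $A_i$. Such a triangle lies in $A_i\cup A_{i+1}$ and has at most one vertex in $A_{i+1}$. Call the other monochromatic triangles \emph{central}; each has a vertex in $Z$ and at most one vertex in each $A_i$. Every edge of a triangle of type $i$ meets $A_i$. Hence the triangles of a monochromatic $2$-path with at least three vertices either all have the same type or are all central, and we name the path accordingly.

Take at most four disjoint monochromatic $2$-paths. If none is central, they cover at most $8$ vertices of $Z$. Otherwise there is an $i$ such that none has type $i$. A path $P$ of type $i-1$ has $|P\cap A_i|\le\frac12|P\cap A_{i-1}|+1$, a central path has $|P\cap A_i|\le|P\cap Z|+1$, and any other has at most two vertices in $A_i$. So at most $3N+8$ vertices of $A_i$ are covered. In both cases at least $N-8$ vertices are missed.

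Now let $k,\ell\ge2$, and let $G$ be a coloured complete graph on at least $17N$ vertices in which any family of at most $k+\ell$ disjoint paths, each a red $k$-path or a blue $\ell$-path, misses at least $N-8$ vertices. Add a blue clique $B$ on $2|G|$ vertices, joined to $G$ in red. We claim that for large $N$ the new graph has the same property for $(k+1,\ell)$. Take at most $k+\ell+1$ disjoint non-empty paths, each a red $(k+1)$-path or a blue $\ell$-path. Each blue path lies in $G$ or in $B$. On a red path, any two vertices of $B$ have at least $k+1$ vertices of $G$ between them, so deleting the vertices of $B$ leaves a red $k$-path. If no path lies inside $B$, then at least $|G|-(k+\ell+1)\ge N$ vertices of $B$ are missed. If one does, then the others restrict to at most $k+\ell$ red $k$-paths and blue $\ell$-paths in $G$, and at least $N-8$ vertices of $G$ are missed. This proves the claim.

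Applying this step $k-2$ times in each colour, we obtain a colouring on $17\cdot 9^{k-2}N$ vertices in which $2k$ disjoint monochromatic $k$-paths miss at least $N-8$ vertices.
\end{proof}

For the upper bounds we also allow different powers in the two colours. A \emph{$(k,\ell)$-packing} is a family of disjoint cycles, each of which is a red $k$-cycle of length divisible by $k+1$ or a blue $\ell$-cycle of length divisible by $\ell+1$. For integers $k,\ell\ge0$ put
\[
g(k,\ell)=\begin{cases}
1&\text{if }k\ell=0,\\
k+\ell+1&\text{if }k,\ell\ge1\text{ and }(k-1)(\ell-1)\le1,\\
k+\ell+2&\text{otherwise.}
\end{cases}
\]
Observe that
\begin{equation}\label{eq:g}
a+b+g(k-b,\ell-a)\le g(k,\ell)\qquad\text{for }k,\ell\ge1,\ 0\le a\le\ell,\ 0\le b\le k.
\end{equation}
Since $g(k,k)\le2k+2$ and $g(2,2)=5$, the upper bounds for cycles in Theorems~\ref{thm:main} and~\ref{thm:square} are special cases of the next statement.

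\begin{theorem}\label{thm:asym}
For all $k,\ell\ge0$ there exists $c(k,\ell)$ such that every $2$-edge-coloured complete graph has a $(k,\ell)$-packing with at most $g(k,\ell)$ cycles which misses at most $c(k,\ell)$ vertices.
\end{theorem}

From here to the end of Section~\ref{sec:reg} we fix $k,\ell\ge1$. We put
\[r=\max(k,\ell)\qquad\text{and}\qquad\delta=\frac1{4r+4},\]
and we fix a multiple $h$ of $(k+1)(\ell+1)$ with $h\ge20r/\delta$. Constants implicit in $O(\cdot)$ depend only on $k$ and $\ell$. Whenever we \emph{exchange the colours}, we exchange $k$ and $\ell$ as well.

In a \emph{coloured graph}, each pair of vertices is red, blue, both or neither. A pair is \emph{purely red} if it is red and not blue, and similarly \emph{purely blue}. A coloured graph on $t$ vertices is \emph{$\eps$-complete} if at most $\eps t^2$ pairs have no colour.

Say that two red copies of $K_{k+1}$ are adjacent if they share $k$ vertices. The \emph{red components} are the connected components of this adjacency relation. All copies of $K_{k+1}$ in a larger red clique lie in one red component, and we say that the clique lies in it too. Note that two red cliques of order at least $k+1$ which share at least $k$ vertices lie in the same component. \emph{Blue components} are defined in the same way using $K_{\ell+1}$. A \emph{red tile} is a red clique of order $k+1$ or $h$, a \emph{blue tile} is a blue clique of order $\ell+1$ or $h$, and a \emph{tiling} is a family of disjoint tiles, each with a specified colour. A tiling \emph{uses} the components in which its tiles lie.

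Our main lemma finds an almost spanning tiling which uses few components, together with sets that will later deal with the uncovered vertices.

\begin{lemma}\label{lem:main}
For every $0<\theta<1$ there exist $\rho,\eps>0$ and $t_0$ such that the following holds. Let $\Gamma$ be an $\eps$-complete coloured graph on $t\ge t_0$ vertices. Then, possibly after exchanging the colours, there are a tiling $\cT$ using $s$ components and disjoint vertex sets $X_1,\dots,X_a,Y_1,\dots,Y_b$, where $a\le\ell$, $b\le k$ and $a+b\ge1$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item\label{m:size} If $X$ is any of these sets, then $|X|\ge\rho t$, and $\cT$ misses at most $\theta|X|$ vertices of $\Gamma$.
\item\label{m:tiles} Each $X_i$ is a union of red tiles of $\cT$ of order $h$ from a single component. The same holds for each $Y_j$ in blue.
\item\label{m:pure} For $i\ne j$, all but at most a $\theta$-fraction of $(X_i,X_j)$ is purely blue, and all but at most a $\theta$-fraction of $(Y_i,Y_j)$ is purely red.
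\item\label{m:count} One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $s+g(k-b,\ell-a)\le g(k,\ell)$.
\item $s\le g(k,\ell)$ and $(a,b)=(\ell,0)$. Moreover $\cT$ has a blue tile $\{w_0,\dots,w_\ell\}$ such that, whenever $i\neq j$, the vertex $w_j$ is purely blue to all but at most $\theta|X_i|$ vertices of $X_i$.
\end{enumerate}
\end{enumerate}
\end{lemma}

We prove this in Sections~\ref{sec:setting}--\ref{sec:count}. The Regularity Method turns it into a statement about cycles, for which we need two more definitions.

A \emph{block} of a red $k$-cycle is a set of $h$ consecutive vertices which form a red clique. Its \emph{free} vertices are those other than the first $k$ and the last $k$. Blocks of blue $\ell$-cycles and their free vertices are defined in the same way with $\ell$. A \emph{reservoir} is a vertex set $U$ to which a colour has been assigned. A vertex is \emph{light} to $U$ if it sends at most $\delta|U|$ edges of this colour to $U$.

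\begin{lemma}\label{lem:cycles}
For every $\alpha>0$ there exists $n_0$ such that the following holds for every $2$-edge-coloured $K_n$ with $n\ge n_0$. Possibly after exchanging the colours, there are a $(k,\ell)$-packing $\cC$ with $s$ cycles, red reservoirs $U_1,\dots,U_a$ and blue reservoirs $U'_1,\dots,U'_b$, where the reservoirs are disjoint, $a\le\ell$, $b\le k$ and $a+b\ge1$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item\label{c:size} For each reservoir $U$ we have $|U|\ge1/\alpha$, and $\cC$ misses at most $\alpha|U|$ vertices of $K_n$.
\item\label{c:blocks} Each reservoir $U$ contains a family of disjoint blocks, all in one cycle of $\cC$ of the same colour as $U$, whose free vertices cover all but at most $\delta|U|/5$ vertices of $U$.
\item\label{c:light} In each reservoir $U$, all but at most $\alpha|U|$ vertices are light to every other reservoir of the same colour.
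\item\label{c:count} One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $s+g(k-b,\ell-a)\le g(k,\ell)$.
\item $s\le g(k,\ell)$ and $(a,b)=(\ell,0)$. Moreover a blue cycle of $\cC$ has a segment
\begin{equation}\label{eq:segment}
x_1\dots x_\ell\;z\;y_1\dots y_\ell\;z'\;x'_1\dots x'_\ell
\end{equation}
in which $z,z'$ are light to every $U_i$, and $x_j,x'_j$ are light to every $U_i$ with $i\ne j$.
\end{enumerate}
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:cycles} is proved in Section~\ref{sec:reg}. In Section~\ref{sec:final} we use it as the induction step for Theorem~\ref{thm:asym}, and complete the proof of Theorem~\ref{thm:square}.

\section{Preliminary lemmas}

Our first lemma is the observation from~\cite{Allen,ABS} on which the clique decomposition rests.

\begin{lemma}\label{lem:kst}
For every $\zeta>0$ and all sufficiently large $m$, there are at most $\zeta m^2$ red pairs between any two disjoint red copies of $K_m$ in different red components. The same holds in blue.
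\end{lemma}
\begin{proof}
A red $K_{k,k}$ between the two cliques would span a red $K_{2k}$ sharing $k$ vertices with each, and so would place them in one component. The bound now follows from the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, by which a $K_{k,k}$-free subgraph of $K_{m,m}$ has $O(m^{2-1/k})$ edges.
\end{proof}

The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph on $N$ vertices with minimum degree at least $\ell N/(\ell+1)$ has a $K_{\ell+1}$-factor, provided that $\ell+1$ divides $N$. We need a defect version.

\begin{lemma}\label{lem:hs}
Let $x\ge0$. A graph on $N$ vertices with minimum degree at least $\ell N/(\ell+1)-x$ has disjoint copies of $K_{\ell+1}$ covering all but at most $(\ell+1)^2(x+1)$ vertices.
\end{lemma}
\begin{proof}
Choose an integer $y$ with $(\ell+1)x\le y<(\ell+1)(x+1)$ such that $\ell+1$ divides $N+y$. Add $y$ vertices adjacent to everything, apply the Hajnal--Szemer\'edi theorem, and discard the cliques containing new vertices.
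\end{proof}

For the exact partition in Theorem~\ref{thm:square} we use, as is done in~\cite{ESSS}, the following result.

\begin{theorem}[Pokrovskiy~\cite{Pok}]\label{thm:pok}
For every $j\ge1$, the vertex set of every $2$-edge-coloured complete graph can be partitioned into $j$ red paths and one blue $j$-path, some of which may be empty.
\end{theorem}

\section{General setting}\label{sec:setting}

We now describe the decomposition used to prove Lemma~\ref{lem:main}. It is modelled on the one in~\cite[Section~4]{AMRS}. The additional property we need is~\ref{s:large}: the first few classes of each colour are either absent or much larger than all error terms.

\begin{setting}\label{set}
We are given $\nu>0$, sufficiently small in terms of $k$ and $\ell$, and $\eta>0$, and we put $\gamma=\nu\eta$. We are also given a coloured graph $\Gamma$ on $t$ vertices, a multiple $m$ of $h$ with $1/\gamma\le m\le\gamma t$, and a family of disjoint copies of $K_m$ in $\Gamma$, each specified as a red clique or a blue clique.

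A \emph{red class} is a non-empty set obtained as the union of all red cliques of the family that lie in one red component. We call this the component of the class. The red classes are $R_1,\dots,R_p$ and the blue classes, defined likewise, are $B_1,\dots,B_q$, both listed in non-increasing order of size. A pair of vertices is \emph{bad} if it has no colour, or is red and joins two different red classes, or is blue and joins two different blue classes. We assume the following.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s:cover} The classes cover all but at most $\gamma t$ vertices.
\item\label{s:bad} There are at most $\gamma^2t^2$ bad pairs.
\item\label{s:large} Every class $R_i$ or $B_i$ with $i\le r+2$ has at least $\eta t$ vertices.
\end{enumerate}
\end{setting}

To obtain~\ref{s:large} we use the fact that a large union of tiny red classes is almost entirely blue, so that it can be made into a single blue class.

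\begin{lemma}\label{lem:setting}
For every sufficiently small $\nu>0$ there exist $\eta_0,\eps>0$ and $t_0$ such that every $\eps$-complete coloured graph on $t\ge t_0$ vertices has a decomposition as in Setting~\ref{set}, for some $\eta\ge\eta_0$ and some $m$.
\end{lemma}
\begin{proof}
Let $J=4(r+2)+2$. Choose constants
\[\nu\gg\eta_1\gg1/m_1\gg\eta_2\gg1/m_2\gg\dots\gg\eta_J\gg1/m_J\gg\eps\gg1/t_0,\]
each sufficiently small in terms of $h$ and those before it, such that $h$ divides $m_1$ and each $m_j$ divides $m_{j+1}$. Put $\eta_0=\eta_J$.

By Tur\'an's theorem, any set of at least $\eta_Jt$ vertices contains $4^{m_J}$ vertices with all their pairs coloured, and hence by Ramsey's theorem a monochromatic $K_{m_J}$. So we can greedily cover all but at most $\eta_Jt$ vertices by disjoint monochromatic copies of $K_{m_J}$. Define classes and bad pairs for this family, and regard $R_i$ and $B_i$ as empty when they do not exist. By Lemma~\ref{lem:kst} there are at most $\eta_Jt^2$ bad pairs.

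Write $R_{\ge i}=R_i\cup R_{i+1}\cup\dots$, and similarly $B_{\ge i}$. There is a $j<J$ such that none of the $4(r+2)$ numbers
\[|R_i|,\quad|R_{\ge i}|,\quad|B_i|,\quad|B_{\ge i}|\qquad(1\le i\le r+2)\]
lies in $[\eta_{j+1}t,\eta_jt)$. Put $\eta=\eta_j/2$, $m=m_j$ and $\zeta=\sqrt{\eta_{j+1}}$, and cut every clique of the family into copies of $K_m$.

Suppose that $|R_i|<\eta_jt$ for some $i\le r+2$. Take the least such $i$, put $D=R_{\ge i}$, and remove the cliques in $D$ from the family. If $|D|<\zeta^2t$, leave $D$ uncovered. Otherwise $|D|\ge2\eta t$, and we cover most of $D$ by blue cliques as follows. Each class in $D$ has fewer than $\zeta^2t$ vertices, and a pair in $D$ which is not blue either lies inside a class or is bad. So there are at most $2\zeta^2t^2$ such pairs. Let $D'$ be obtained from $D$ by deleting the at most $4\zeta t$ vertices lying in more than $\zeta t$ of them. In any subset of $D'$ of size at least $2m\zeta t$ we can greedily find a blue $K_m$. Hence disjoint blue copies of $K_m$ cover all but at most $2m\zeta t$ vertices of $D'$, and we add them to the family. The common blue neighbourhood in $D'$ of any two of them contains a blue $K_m$, so they all lie in one blue component. Together they cover at least $\eta t$ vertices.

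Treat the original blue classes in the same way, and then form the classes of the new family. In each colour, either $r+2$ classes of size at least $2\eta t$ were kept, or every class now has size at least $\eta t$. This gives~\ref{s:large}. The number of uncovered vertices is $O(m\zeta t)\le\gamma t$, which gives~\ref{s:cover}. Finally~\ref{s:bad} follows from Lemma~\ref{lem:kst}, since $1/m$ and $\eps$ are small in terms of $\gamma=\nu\eta_j/2$.
\end{proof}

\section{Transversals and the interaction of the colours}

Throughout this section we work in Setting~\ref{set}. Call a vertex \emph{typical} if it lies in at most $\gamma t$ bad pairs. By~\ref{s:bad}, at most $2\gamma t$ vertices are not typical. A \emph{transversal} is a set of typical vertices from distinct classes which contains no bad pair. Thus a transversal of red classes is a blue clique, and vice versa. By~\ref{s:large}, given any $O(1)$ typical vertices, each class of index at most $r+2$ contains a further typical vertex which forms no bad pair with any of them.

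\begin{lemma}\label{lem:W}
If $p\ge\ell+1$, then all transversals of $\ell+1$ red classes lie in a single blue component $\Wb$. If $q\ge k+1$, then all transversals of $k+1$ blue classes lie in a single red component $\Wr$.
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first statement. If a transversal of $\ell+1$ red classes misses one of $R_1,\dots,R_{\ell+1}$, then it has a vertex in a later class. We can replace this vertex by one from a missed class, obtaining a transversal in the same blue component. So we need only connect two transversals $Q$ and $Q'$ of $R_1,\dots,R_{\ell+1}$. Choose a third such transversal $Q''$ which is disjoint from $Q\cup Q'$ and forms no bad pair with it. Changing one class at a time, we pass from $Q$ to $Q''$ and then to $Q'$ through blue copies of $K_{\ell+1}$.
\end{proof}

Next we show that, however many red classes there are, $\ell+1$ components suffice to tile them. The shape of this tiling, with $\ell$ red parts and one blue part, is that of Theorem~\ref{thm:pok}. Given $\mu$ with $6\gamma\le\mu\le\eta/r$, we say that red is \emph{balanced} if $p=\ell+1$ and $|R_\ell|\le|R_{\ell+1}|+\mu t$.

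\begin{lemma}\label{lem:tiling}
Suppose that $p\ge\ell+1$, and let $R$ be the union of the red classes.
\begin{enumerate}[label=(\roman*)]
\item\label{t:bal} If red is balanced, then there is a tiling inside $R$ which misses at most $\mu t+O(\gamma t)$ vertices of $R$ and uses only $\Wb$ and the components of $R_1,\dots,R_{\ell-1}$.
\item\label{t:unbal} If red is not balanced, then there is a tiling inside $R$ which misses $O(\gamma t)$ vertices of $R$ and uses only $\Wb$ and the components of $R_1,\dots,R_\ell$. For each $i\le\ell$, some set $X_i\subseteq R_i$ of size at least $\mu t/3$ is a union of its red tiles of order $h$ from the component of $R_i$. One of its blue tiles is a transversal of $R_1,\dots,R_{\ell+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i\le\ell$, let $X_i$ be empty in case~\ref{t:bal}. In case~\ref{t:unbal} let it be a union of cliques of $R_i$ with $\mu t/3\le|X_i|\le\mu t/2$, and cut these cliques into tiles of order $h$.

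Put $\tau=|R_{\ell+1}|$. For $i\le\ell$, let $P_i$ consist of $\tau$ typical vertices of $R_i\setminus X_i$, or of all of them if there are fewer. Let $P$ consist of $P_1,\dots,P_\ell$ and the typical vertices of $R_{\ell+1},\dots,R_p$. We claim that
\begin{equation}\label{eq:P}
|P|\ge(\ell+1)\tau-2\gamma t.
\end{equation}
If $p=\ell+1$, then in both cases $|R_i\setminus X_i|\ge\tau$ for all $i\le\ell$, and~\eqref{eq:P} follows. If $p\ge\ell+2$, then removing the sets $X_i$ costs at most $\ell\mu t/2\le\eta t$ vertices, and this is made up for by $R_{\ell+2}$.

Join two vertices of $P$ if they lie in different classes and do not form a bad pair. No class has more than $\tau$ vertices in $P$, so by~\eqref{eq:P} this graph has minimum degree at least
\[|P|-\tau-\gamma t\ge\frac{\ell}{\ell+1}|P|-2\gamma t.\]
By Lemma~\ref{lem:hs}, disjoint transversals of order $\ell+1$ cover all but $O(\gamma t)$ vertices of $P$. Each $P_i$ has at least $\eta t/2-2\gamma t$ vertices, so $P$ contains a transversal of $R_1,\dots,R_{\ell+1}$. We add it to our collection, discarding the at most $\ell+1$ members which meet it. All these blue tiles lie in $\Wb$.

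It remains to cover the sets $R_i\setminus(X_i\cup P_i)$ for $i\le\ell$. We do this with red copies of $K_{k+1}$ inside the cliques of $R_i$, missing at most $kt/m\le k\gamma t$ vertices in total. In case~\ref{t:bal} we omit this step for $i=\ell$, and so miss at most $\mu t+2\gamma t$ further vertices.
\end{proof}

The last lemma of this section is the only place where we look at edges between a red class and a blue class. It saves one component when $k$ and $\ell$ are small.

\begin{lemma}\label{lem:interact}
Suppose that $(k-1)(\ell-1)\le1$, $p\ge\ell+1$ and $q\ge k+1$. Then $q=k+1$, and $\Wb$ is the component of one of the blue classes.
\end{lemma}
\begin{proof}
Suppose not. Different classes have different components, so there is a set $J\subseteq\{1,\dots,k+2\}$ of $k+1$ indices of blue classes whose components differ from $\Wb$. There is also a set $I\subseteq\{1,\dots,\ell+1\}$ of $\ell$ indices of red classes whose components differ from $\Wr$.

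Let $i\in I$, and let $S$ be a transversal of $k$ blue classes. Then $S$ extends to a transversal of $k+1$ blue classes, which lies in $\Wr$. If a clique of $R_i$ had $k$ vertices which are red to all of $S$, then these vertices and $S$ would form a red $K_{2k}$, and this would place that clique in $\Wr$. Therefore the proportion of vertices of $R_i$ which are red to all of $S$ is at most $k/m\le k\gamma$. The corresponding statement holds for $B_j$, where $j\in J$, and any transversal of $\ell$ red classes.

Now choose $x_i\in R_i$ for $i\in I$ and $y_j\in B_j$ for $j\in J$, independently and uniformly. By~\ref{s:bad} and~\ref{s:large}, the chosen vertices form a transversal with probability $1-O(\nu)$. By the previous paragraph, the probability that they form a transversal and some $x_i$ is red to $k$ of the $y_j$, or some $y_j$ is blue to $\ell$ of the $x_i$, is $O(\gamma)$. Hence there is an outcome in which every pair $x_iy_j$ has a colour, each $x_i$ lies in at most $k-1$ red such pairs, and each $y_j$ lies in at most $\ell-1$ blue ones. Counting these pairs gives
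\[\ell(k+1)\le\ell(k-1)+(k+1)(\ell-1),\]
which rearranges to $(k-1)(\ell-1)\ge2$, a contradiction.
\end{proof}

\section{Counting the components}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose $\nu$ sufficiently small in terms of $k$, $\ell$ and $\theta$. Let $\eta_0,\eps,t_0$ be given by Lemma~\ref{lem:setting}, and put $\rho=\theta\eta_0/(12r)$. Take a decomposition of $\Gamma$ as in Setting~\ref{set}, and put $\mu=\theta\eta/(4r)$. Exchanging the colours if necessary, we may assume that
\begin{equation}\label{eq:sym}
p-\ell\ge q-k.
\end{equation}

To \emph{cut} a class is to split each of its cliques into tiles of order $h$. This covers the class using one component. In each case below, the sets $X_i$ and $Y_j$ will lie in distinct classes of their own colour, will satisfy~\ref{m:tiles}, and will have at least $\mu t/3\ge\rho t$ vertices. The ratio $\gamma/\mu=4r\nu/\theta$ is as small as we wish. So~\ref{m:pure} follows from~\ref{s:bad}, and~\ref{m:size} holds whenever $\cT$ misses only $O(\gamma t)$ vertices, as it does in Cases 1--3.

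\smallskip
\underline{Case 1}: $p\le\ell$.

By~\eqref{eq:sym} we have $q\le k$. Cut all classes, and take the red classes as the $X_i$ and the blue classes as the $Y_j$. Then $s=a+b\ge1$, and \ref{m:count}(i) is~\eqref{eq:g}.

\smallskip
\underline{Case 2}: $p\ge\ell+1$ and red is not balanced.

Tile the red classes by Lemma~\ref{lem:tiling}\ref{t:unbal}. This provides $X_1,\dots,X_\ell$, and we take $b=0$. It also provides a blue tile consisting of typical vertices $w_i\in R_i$ for $1\le i\le\ell$ and $w_0\in R_{\ell+1}$. For $i\ne j$, the vertex $w_j$ is purely blue to all but at most $\gamma t\le\theta|X_i|$ vertices of $X_i$.

If $q\le k+1$, cut the blue classes. If $q\ge k+2$, tile them by Lemma~\ref{lem:tiling}\ref{t:unbal} with the colours exchanged. Then $s\le\ell+1+\min(q,k+1)$. This bound is at most $g(k,\ell)$ unless $(k-1)(\ell-1)\le1$ and $q\ge k+1$. In that event Lemma~\ref{lem:interact} shows that $q=k+1$ and that we have counted $\Wb$ twice, so $s\le k+\ell+1$. Thus \ref{m:count}(ii) holds.

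\smallskip
\underline{Case 3}: red is balanced and $q\le k-1$.

Cut all classes, and take $X_i=R_i$ for $i\le\ell$ and $b=0$. Then $s=\ell+1+q\le k+\ell$. Since $g(k,0)=1$, we have \ref{m:count}(i).

\smallskip
\underline{Case 4}: red is balanced and $q\ge k$.

By~\eqref{eq:sym} we have $q\le k+1$. Tile the red classes by Lemma~\ref{lem:tiling}\ref{t:bal}, cut the blue classes, and take $a=0$ and $Y_j=B_j$ for $j\le k$. The tiling misses at most $\mu t+O(\gamma t)\le\theta\eta t\le\theta|Y_j|$ vertices, so~\ref{m:size} holds. We have $s+g(0,\ell)\le\ell+q+1$. This bound is at most $g(k,\ell)$ unless $(k-1)(\ell-1)\le1$ and $q=k+1$, and then by Lemma~\ref{lem:interact} we have again counted $\Wb$ twice. Thus \ref{m:count}(i) holds.
\end{proof}

\section{Regularity Method: proof of Lemma~\ref{lem:cycles}}\label{sec:reg}

A pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\eps$-regular} if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by at most $\eps$. In a $2$-edge-coloured complete graph, a pair is $\eps$-regular in red exactly when it is $\eps$-regular in blue.

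\begin{lemma}[Regularity Lemma~\cite{Sze}]\label{lem:reg}
For all $\eps>0$ and $t_0$ there exists $T$ such that every graph on $n\ge T$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $t_0\le t\le T$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eps t^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le t$ are $\eps$-regular.
\end{lemma}

We use the following form of the Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. It follows from~\cite[Lemma~7.1]{ABHKP}, as explained in~\cite[Section~8]{AMRS}.

\begin{theorem}\label{thm:blowup}
For all $d,\xi>0$ and $\Delta$ there exists $\eps>0$ such that for every graph $F$ the following holds. Let $V_i$, for $i\in V(F)$, be disjoint vertex sets of equal and sufficiently large size in a graph $G$, such that $(V_i,V_j)$ is $\eps$-regular with density at least $d$ whenever $ij\in E(F)$. Let $H$ have maximum degree at most $\Delta$, and let $\phi\colon H\to F$ be a homomorphism with $|\phi^{-1}(i)|\le(1-\xi)|V_i|$ for all $i$. Then $H$ has an embedding in $G$ which maps each $x$ into $V_{\phi(x)}$.
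\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Choose $\theta$ sufficiently small in terms of $\alpha$ and $r$, and let $\rho,\eps',t_0$ be given by Lemma~\ref{lem:main}. Put $\xi=\theta\rho$ and $K=\lceil(4r+4)/\xi\rceil$. Choose $\eps\le\min(\eps',\xi/2)$ such that $2K\eps$ is small enough for Theorem~\ref{thm:blowup} with inputs $\theta/2$, $\xi/3$ and $h+2r$. Let $n$ be large, and apply Lemma~\ref{lem:reg} to the red graph. Define a coloured graph $\Gamma$ on $\{1,\dots,t\}$ by giving $ij$ each colour in which $(V_i,V_j)$ is $\eps$-regular with density at least $\theta$. Then $\Gamma$ is $\eps$-complete. Take $\cT$, $s$ and the sets $X_i,Y_j$ from Lemma~\ref{lem:main}, and note that $s\le2r+2$. Put $N=\lfloor(1-\xi)|V_1|\rfloor$.

We first construct a cyclic word on $V(\Gamma)$ for each component used by $\cT$, labelling cliques as in~\cite[Section~8]{AMRS}. Suppose the component is red; blue is symmetric. In each of its tiles $S$ choose a $(k+1)$-set $Q_S$. Take a sequence of red copies of $K_{k+1}$, of length bounded in terms of $T$ and $k$, which includes every $Q_S$ and in which consecutive cliques share $k$ vertices. Label the vertices of the first clique $1,\dots,k+1$, and at each step give the entering vertex the label of the leaving one. Follow this sequence of labelled cliques by its reverse, and write out each clique in the order of its labels. Cyclically consecutive cliques differ in at most one label, so any $k+1$ consecutive letters of the resulting cyclic word form a red clique.

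For each tile $S$, choose one occurrence of $Q_S$ in the sequence, and extend its order to an order of $S$ which begins with $Q_S$. Insert $N$ copies of this ordering of $S$ just before the chosen occurrence; we call these copies \emph{laps}. Any $k+1$ consecutive letters still form a red clique, and the length of the word is divisible by $k+1$. Form the $k$-cycle on the positions of the word, and add all edges inside each lap. This graph has maximum degree at most $h+2r$, and the word is a homomorphism from it to the red graph of $\Gamma$. Let $H$ be the disjoint union of the $s$ graphs obtained in this way.

To embed $H$, split each cluster $V_i$ into $K$ subclusters of size $\lfloor|V_1|/K\rfloor$, ignoring any remainder. Assign one subcluster to each of the $s$ components. If $i$ lies in a tile, assign the other $K-s$ to the component of that tile. Keep only those edges of $K_n$ which join subclusters assigned to the same component and have the colour of that component. If $ij$ has this colour in $\Gamma$, then two such subclusters of $V_i$ and $V_j$ form a $2K\eps$-regular pair of density at least $\theta/2$. In each word, share the positions with letter $i$ evenly among the subclusters of $V_i$ assigned to its component. Boundedly many positions lie outside the laps, and $K-s\ge(1-\xi/2)K$, so each subcluster is filled to a proportion of at most $1-\xi/3$. Theorem~\ref{thm:blowup} now gives a $(k,\ell)$-packing $\cC$ with $s$ cycles, in which positions with letter $i$ lie in $V_i$ and every lap of a tile of order $h$ is a block.

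Let $U_i$ be the union of the clusters indexed by $X_i$, and $U'_j$ the union of those indexed by $Y_j$. Each reservoir $U$ has at least $\rho n/2$ vertices. The number of vertices missed by $\cC$ is at most
\[\eps n+\theta|U|+t(\xi|V_1|+1)\le\theta|U|+2\xi n\le5\theta|U|,\]
which gives~\ref{c:size}. The free vertices of the laps in $U$ cover all but at most $(2\xi+2r/h)|U|\le\delta|U|/5$ vertices of $U$, which gives~\ref{c:blocks}. A purely blue pair of $\Gamma$ has red density less than $\theta$, so the red density between two red reservoirs is at most $2\theta$. Hence at most a $(2\theta/\delta)$-fraction of one is not light to the other. The same holds in blue, and~\ref{c:light} follows.

If Lemma~\ref{lem:main} gave \ref{m:count}(i), we are done. Otherwise, renumber the $X_i$, $U_i$ and $w_i$ with $i\ge1$ so that the laps of the tile $\{w_0,\dots,w_\ell\}$ visit its vertices in this cyclic order. For $i\ne j$, the red density of $(V_{w_j},U_i)$ is at most $2\theta$, so at most $2\theta|V_1|/\delta$ vertices of $V_{w_j}$ are not light to $U_i$. Over all $i$ and $j$ this excludes fewer than $|V_1|/4$ vertices. The $N$ laps contain at least $|V_1|/4$ disjoint segments of length $3\ell+2$ starting in $V_{w_1}$. One of these has no excluded vertex, and it is the segment~\eqref{eq:segment}.
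\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:square}}\label{sec:final}

The lower bounds were established in Section~\ref{sec:note}. We still have to prove Theorem~\ref{thm:asym}, and the upper bound for paths in Theorem~\ref{thm:square}.

We will modify blocks in two ways. In a block of a red $k$-cycle we may delete any of the free vertices, and reorder the rest as we like. The result is a red $k$-cycle: the first $k$ and last $k$ vertices of the block stay in place, so any two vertices newly brought within distance $k$ both belong to the block. Also, if a vertex $v$ outside the cycle has $2k$ red neighbours among the free vertices, then we may insert $v$, placing $k$ of these neighbours on each side of it. Disjoint blocks can be modified independently, and the same applies to blue $\ell$-cycles.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
We use induction on $k+\ell$. If $k\ell=0$, a single $0$-cycle covers all vertices. Let $k,\ell\ge1$, put $\lambda=\delta/(20h)$, and apply Lemma~\ref{lem:cycles} with $\alpha=\lambda/(r+2)$. We may take $c(k,\ell)\ge n_0$, and so assume that our graph has at least $n_0$ vertices. From now on, the blocks of a reservoir are those given by Lemma~\ref{lem:cycles}\ref{c:blocks}.

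Fix an alternative of Lemma~\ref{lem:cycles}\ref{c:count} which holds. Let $L_0$ be the set of vertices missed by $\cC$, together with $y_1,\dots,y_\ell$ in alternative~(ii). By~\ref{c:size}, every reservoir $U$ satisfies
\begin{equation}\label{eq:L}
|L_0|+1\le\lambda|U|.
\end{equation}
Let $L$ be the set of vertices of $L_0$ which are light to all reservoirs.

\smallskip
\underline{Step 1}: arranging $L$ in cycles with vacancies.

A \emph{vacancy for $U$} is a position in a cycle which is to be filled by a vertex of the reservoir $U$. Let $\sigma$ denote a string of $a$ vacancies, for $U_1,\dots,U_a$ in this order.

In alternative~(i), since $a+b\ge1$, induction gives a $(k-b,\ell-a)$-packing inside $L$ which has at most $g(k-b,\ell-a)$ cycles and misses at most $c(k-b,\ell-a)$ vertices of $L$. Cut each of its blue cycles into runs of $\ell-a+1$ vertices, and insert a copy of $\sigma$ after every run. The new length is divisible by $\ell+1$. Any $\ell+1$ consecutive positions contain one vacancy for each $U_i$ and $\ell-a+1$ consecutive vertices of the old cycle, and the latter form a blue clique. Treat the red cycles in the same way, using runs of $k-b+1$ vertices and vacancies for $U'_1,\dots,U'_b$. Add all these cycles to $\cC$.

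In alternative~(ii), write $L=\{v_1,\dots,v_e\}$ and replace the segment~\eqref{eq:segment} by
\[x_1\dots x_\ell\;z\;\sigma\,v_1\,\sigma\,v_2\,\cdots\,\sigma\,v_e\,\sigma\;z'\;x'_1\dots x'_\ell.\]
The length of the cycle grows by $(\ell+1)e$, and no two vertices are newly brought within distance $\ell$. A vacancy for $U_i$ is at distance more than $\ell$ from $x_i$, from $x'_i$ and from all other vacancies for $U_i$.

In both alternatives we now have at most $g(k,\ell)$ cycles. Call two positions \emph{close} if they are within distance $k$ on a red cycle or within distance $\ell$ on a blue cycle. For each reservoir $U$, the vacancies for $U$ lie on cycles of the colour opposite to that of $U$, no two of them are close, and every vertex close to one of them is light to $U$. By~\eqref{eq:L} there are at most $\lambda|U|$ of them.

\smallskip
\underline{Step 2}: filling the vacancies.

We fill the vacancies one at a time. For a vacancy for $U$ we choose a free vertex of a block of $U$ which has not been chosen before, is light to all other reservoirs of the same colour as $U$, and is joined in the colour of the cycle to all vertices already occupying close positions. There are at most $2r$ such vertices, and each is light to $U$, either by Step~1 or by the way it was chosen. By~\ref{c:blocks} and~\ref{c:light}, the number of unsuitable vertices in $U$ is therefore at most
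\[(\delta/5+\lambda+\alpha+2r\delta)|U|<|U|,\]
so a choice is possible. We delete the chosen vertex from its block. At the end of this step we have a family of disjoint red $k$-cycles and blue $\ell$-cycles.

\smallskip
\underline{Step 3}: inserting the vertices of $L_0\setminus L$.

We insert these one at a time into blocks. Call a block \emph{touched} once it has lost or gained a vertex. By~\eqref{eq:L}, at all times at most $2\lambda|U|$ blocks of a reservoir $U$ are touched, and these originally held at most $2\lambda h|U|=\delta|U|/10$ vertices.

Let $v\in L_0\setminus L$. There is a reservoir $U$, say a red one, to which $v$ is not light. Then $v$ has more than $(\delta-\delta/5-\delta/10)|U|>\delta|U|/2$ red neighbours among the free vertices of untouched blocks of $U$. As $U$ has at most $|U|/h$ blocks, some untouched block contains at least $\delta h/2\ge2r$ of these neighbours. We insert $v$ there.

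\smallskip
\underline{Step 4}: restoring divisibility.

Only the cycles containing blocks of reservoirs can now have a length which is not divisible by $k+1$ or $\ell+1$ as required. There are at most $a+b\le2r$ of them, and each has an untouched block, from which we delete at most $r$ free vertices to correct its length. We obtain a $(k,\ell)$-packing with at most $g(k,\ell)$ cycles which misses at most $c(k-b,\ell-a)+2r^2$ vertices. There are finitely many possibilities for $(a,b)$, so the induction is complete.
\end{proof}

This proves Theorem~\ref{thm:main} and the statement about cycles in Theorem~\ref{thm:square}.

\begin{proof}[Proof of Theorem~\ref{thm:square}, upper bound for paths]
We follow the previous proof with $k=\ell=2$ and omit Step~4. Vertices are then lost only when we apply induction to $L$ in alternative~(i), and we replace that application as follows.

Put $k'=2-b$ and $\ell'=2-a$, so that $\min(k',\ell')\le1$. If $k'\ell'=0$, then $L$ is a single $0$-path. Otherwise Theorem~\ref{thm:pok}, with the colours exchanged if necessary, partitions $L$ into at most $3\le g(k',\ell')$ paths, each a red $k'$-path or a blue $\ell'$-path. We cut these into runs as in Step~1, allowing the last run of each path to be short, and insert vacancies after each full run. Steps~2 and~3 apply without change. We obtain at most $g(2,2)=5$ disjoint monochromatic $2$-paths and $2$-cycles which cover every vertex. Reading each cycle as a path completes the proof.
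\end{proof}

\end{document}
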